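\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,a4wide,tikz,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\epsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{Irrational diffusion rates for periodic wind-tree billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the diffusion rate of a periodic wind-tree billiard in almost every direction can be irrational. We compute this rate for a family of tables with rectangular and linear obstacles. One of the values is $(27+\sqrt5)/90$, and irrational values occur in infinitely many real quadratic fields.
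\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
\subsection{Statement of the main result}
A periodic wind-tree billiard is the billiard in the complement of a doubly periodic family of polygonal obstacles in the plane. Denote its flow in direction $\theta$ by $\phi^\theta_t$. We say that the table has {\em diffusion rate} $\delta$ if
$$
\limsup_{t\to\infty}\frac{\log |\phi^\theta_t(x)-x|}{\log t}=\delta
$$
for almost every $\theta$ and for every $x$ whose forward orbit does not hit a vertex of an obstacle.

Delecroix-Hubert-Leli\`evre~\cite{DHL} proved that $\delta=2/3$ for the classical model with one rectangle per period, whatever the size of the rectangle. Delecroix-Zorich~\cite{DZ} found the value $(2m)!!/(2m+1)!!$ for generic symmetric obstacles with $4m$ right angles. To our knowledge, every diffusion rate that has been determined exactly is rational, and it was not known whether an irrational one exists. The purpose of this paper is to show that it does.

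For $u,v\in(0,1)$, consider the L-shaped {\em room}
$$
R=R(u,v):=[0,1]^2\setminus\big([0,u)\times[0,v)\big).
$$
Choose a closed segment of positive length, called a {\em door}, in each of its four outer walls:
$$
I_1\subset\{0\}\times[v,1],\quad I_2\subset\{1\}\times[0,1],\quad I_3\subset[u,1]\times\{0\},\quad I_4\subset[0,1]\times\{1\}.
$$
Reflect $R$ repeatedly in the lines $x\in\Z$ and $y\in\Z$, and let the particle pass through the doors. This defines a $2\Z^2$-periodic table. Its obstacles are the rectangles $[-u,u]\times[-v,v]+2\Z^2$ and the parts of the walls that lie outside the doors. If each door is a whole wall, we get the classical model.

\begin{Theorem}\label{th:golden}
Let $u=v=\frac{3-\sqrt5}{2}$ and
$$
I_1=\{0\}\times[y_1,1],\quad I_2=\{1\}\times[0,y_2],\quad I_3=[x_1,1]\times\{0\},\quad I_4=[0,x_2]\times\{1\}.
$$
For all $x_1,y_1\in(u,1)$ and all $x_2,y_2\in(0,1)$, the table has diffusion rate
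$$
\delta=\frac{27+\sqrt5}{90}.
$$
\end{Theorem}

The obstacles of this table are squares carrying four antennae, and crosses (see Figure~\ref{fig:table}).

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.05]
\fill[gray!20] (0.382,0) -- (1,0) -- (1,1) -- (0,1) -- (0,0.382) -- (0.382,0.382) -- cycle;
\foreach \i in {0,2,4} \foreach \j in {0,2} {
 \fill (\i-0.382,\j-0.382) rectangle (\i+0.382,\j+0.382);
 \draw[very thick] (\i-0.7,\j) -- (\i+0.7,\j) (\i,\j-0.7) -- (\i,\j+0.7);
}
\foreach \i in {-1,1,3,5} \draw[very thick] (\i-0.45,1) -- (\i+0.45,1) (\i,0.55) -- (\i,1.45);
\draw (0.66,0.64) node {$R$};
\end{tikzpicture}
\caption{The table of Theorem~\ref{th:golden}.}
\label{fig:table}
\end{figure}

We next consider {\em interior doors}, which means that no door contains a corner of $R$. Assume that $u,v$ are not both rational. The room unfolds to a translation surface $X\in\cH(2)$. By McMullen~\cite{McM07}, the $\SL(2,\R)$-orbit of $X$ is either dense among the surfaces of the same area, or closed. In the second case $X$ generates a component of the Weierstrass curve $W_D$ for a non-square discriminant $D$. If $D\equiv1\;[8]$, then $W_D$ has two components, distinguished by a spin invariant $\eps\in\Z/2$. Otherwise $W_D$ is connected~\cite{McM05}.

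Let $\eta$ be the Dedekind function and $E_4$ the Eisenstein series of weight four. Define integers $\alpha(n)$ by
$$
\eta(8\tau)^3E_4(8\tau)=\sum_{n\geq1}\alpha(n)q^n=q+237q^9+1440q^{17}+245q^{25}-1440q^{33}-11520q^{41}+\cdots
$$
Note that $\alpha(n)=0$ unless $n\equiv1\;[8]$.

\begin{Theorem}\label{th:interior}
Let $(u,v)\notin\Q^2$. For every choice of interior doors, the following holds.
\begin{itemize}
\item[$\bullet$] If the orbit of $X$ is not closed, then $\delta=4/21$.
\item[$\bullet$] If $X$ generates a component of $W_D$, where $D$ is a fundamental discriminant, then
$$
\delta=\frac{11}{60}+\frac{A_4(D)}{12\,A_0(D)\,D^2}+\frac{(-1)^\eps\,\alpha(D)}{360\,A_0(D)\,D^{3/2}},
\quad\text{where }\ A_j(D)=\sum_{\substack{e^2<D\\ e\equiv D\;[2]}}e^j\,\sigma_1\Big(\frac{D-e^2}{4}\Big).
$$
In particular, $\delta$ is irrational if and only if $\alpha(D)\neq0$.
\end{itemize}
\end{Theorem}

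The formula for an arbitrary non-square discriminant is \eqref{eq:delta:D}. Some values are listed in Table~\ref{tab:values}. For example, squares with $u=v=\frac{9-\sqrt{17}}{8}$ give $\delta=\frac{826-3\sqrt{17}}{4335}$.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c||c|c|}
\hline
$D$ & $\delta$ & $D$ & $\delta$\\ \hline
5 & $14/75$ & 17 & $(826+3(-1)^\eps\sqrt{17})/4335$\\ \hline
8 & $23/120$ & 21 & $418/2205$\\ \hline
12 & $17/90$ & 33 & $(3114-(-1)^\eps\sqrt{33})/16335$\\ \hline
13 & $162/845$ & 41 & $(4798-6(-1)^\eps\sqrt{41})/25215$\\ \hline
\end{tabular}
\medskip
\caption{Diffusion rates for interior doors.}
\label{tab:values}
\end{table}

\begin{Theorem}\label{th:fields}
Infinitely many real quadratic fields contain an irrational number that is the diffusion rate of a periodic wind-tree billiard.
\end{Theorem}

\subsection{Strategy}
Let $Y$ be the flat sphere obtained by doubling $R$. The horizontal displacement of the particle is measured by a cohomology class on the torus $E$ that covers $Y$ twice, with branching at the endpoints of $I_1$ and $I_2$. The horizontal diffusion rate is then the Lyapunov exponent of $H^1(E)$, and the formula of Eskin-Kontsevich-Zorich expresses it by a Siegel-Veech constant.

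The endpoints of the doors that are not corners of $R$ move freely and independently in the orbit closure. The Siegel-Veech constant is therefore an integral over a fibre power of the universal curve, against the flat area form in each factor. Integrating along the fibres leaves a polynomial in the relative areas of the cylinders of $Y$, and its degree is the number of free endpoints. When the orbit of $Y$ is closed, these areas are quadratic irrationals. We show that their irrational parts do not always cancel.

\subsection{Remarks and related works}\hfill
\begin{itemize}
\item[(i)] The relation between diffusion and Lyapunov exponents is due to Delecroix-Hubert-Leli\`evre~\cite{DHL}, building on Zorich~\cite{Zor} and Forni~\cite{For}. The computation of the exponent on a quotient of genus one, through Siegel-Veech constants of a sphere, follows Delecroix-Zorich~\cite{DZ}.

\item[(ii)] Averaging over the position of a branch point on a Veech surface goes back to Eskin-Marklof-Morris~\cite{EMaMo}, who counted periodic orbits in certain triangles. Counting problems for L-shaped tables with a barrier were solved by Bainbridge~\cite{Bai}.

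\item[(iii)] Crovisier-Hubert-Lanneau-Pardo~\cite{CHLP} showed that, in the classical model with rational parameters, every number in $[0,1)$ is the growth exponent in some exceptional direction. Our results concern almost every direction.

\item[(iv)] All the irrational rates obtained here are quadratic, and our tables have obstacles of zero thickness. We do not know whether higher degrees occur, or whether the segments can be dispensed with.
\end{itemize}

\subsection{Outline}
In \textsection\ref{sec:pillow} we determine the orbit closure of $Y$ with the endpoints of the doors marked. In \textsection\ref{sec:diffusion} we identify the diffusion rate with a Lyapunov exponent, and in \textsection\ref{sec:SV} we express this exponent as an average over cylinders. The averages are evaluated on closed orbits in \textsection\ref{sec:cusps}. The three theorems are proved in \textsection\ref{sec:proofs}. The divisor sum that gives $\alpha(D)$ is computed in Appendix~\ref{sec:appendix}.

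\subsection{Notation and convention}
Throughout this paper,
\begin{itemize}
\item[$\bullet$] $(u,v)\notin\Q^2$, and $D$ is a positive non-square discriminant,
\item[$\bullet$] $g_t=\mathrm{diag}(e^t,e^{-t})$, and $r_\theta$ is the rotation by $\theta$,
\item[$\bullet$] cylinders are maximal, and closed geodesics are primitive, regular and unoriented,
\item[$\bullet$] $\sigma_1(n)$ is the sum of the divisors of $n$, and $\psi$ is the non-trivial Dirichlet character modulo $4$.
\end{itemize}
By \cite{EM,EMM}, each orbit closure is an affine invariant submanifold and carries a natural ergodic probability measure, called its affine measure.

\section{The double of the room}\label{sec:pillow}
\subsection{Cylinders}
Let $Y$ be the double of $R$, rescaled to have area one. It belongs to the stratum $\cQ(1,-1^5)$ of quadratic differentials. Its zero is the corner $(u,v)$, and we label its poles by
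$$
P_1=(0,v),\quad P_2=(0,1),\quad P_3=(1,1),\quad P_4=(1,0),\quad P_5=(u,0).
$$
The canonical double cover $X$ of $Y$ is, up to scale, the polygon $R$ with opposite sides identified. The poles lift to the five regular Weierstrass points of $X$. Since $(u,v)\notin\Q^2$, the periods of $X$ do not form a lattice, so $X$ is not a torus cover.

Let $\cM$ be the $\SL(2,\R)$-orbit closure of $Y$ with its poles labelled, and let $\nu$ be its affine measure. For a cylinder $C$ on a surface in $\cM$, denote by $w(C)$ its circumference and by $a(C)$ its area.

\begin{Lemma}\label{lm:envelope}
One boundary component of $C$ is a saddle connection joining two poles. The closed geodesic at relative height $t\in(0,1)$ from this component bounds a disc of area $t\,a(C)$, which contains these two poles and no other singularity.
\end{Lemma}
\begin{proof}
A closed geodesic cuts the sphere into two discs. By the Gauss-Bonnet formula, the orders of the singularities in each disc add up to $-2$. Hence the disc that does not contain the zero contains exactly two poles. Its double cover branched at these poles is a flat annulus with geodesic boundary and no singularity, that is, a cylinder. The disc is thus a cylinder folded along its middle circle.
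\end{proof}

We denote by $\pi(C)$ the pair of poles given by Lemma~\ref{lm:envelope}.

\subsection{Marked points}
Let $\cM_r$ be the space of tuples $(Y',p_1,\dots,p_r)$, where $Y'\in\cM$ and the $p_i$ are distinct regular points of $Y'$. Let $\nu_r$ be the probability measure on $\cM_r$ for which $Y'$ has law $\nu$ and, given $Y'$, the $p_i$ are independent and uniform for the flat area.

\begin{Proposition}\label{prop:free}
For all distinct regular points $p_1,\dots,p_r$ of $Y$, the orbit of $(Y,p_1,\dots,p_r)$ is dense in $\cM_r$. The affine measure of $\cM_r$ is $\nu_r$.
\end{Proposition}

We recall the results needed for the proof. An {\em $n$-point marking} over an affine invariant submanifold $\mathcal N$ is an affine invariant submanifold of surfaces with $n$ marked points whose image under the forgetful map is dense in $\mathcal N$. It is {\em reducible} if it is a component of the fibre product of two markings with fewer points. A $1$-point marking is either {\em periodic}, when its dimension is $\dim\mathcal N$, or consists of all the points.
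\begin{itemize}
\item[(a)] (Apisa-Wright \cite[Th.~1.3]{AW}) Suppose that $\mathcal N$ does not consist of torus covers, and that $(X',S)$ belongs to an irreducible $n$-point marking with $n>1$. Then there is a half-translation covering from $X'$ onto a half-translation surface that maps $S$ to a single point.
\item[(b)] (M\"oller \cite{Mol}, Apisa \cite{Api}) If $\mathcal N$ is $\cH(2)$ or a non-arithmetic closed orbit in $\cH(2)$, then its periodic points are Weierstrass points.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
Choose a lift $x_i\in X$ of each $p_i$. The orbit closure of $(X,x_1,\dots,x_r)$ is an $r$-point marking, hence a component of a fibre product of irreducible markings.

The surface $X$ has genus two and is not a torus cover, so every translation covering with source $X$ is an isomorphism. A half-translation covering of degree at least two is therefore the quotient by an involution with derivative $-1$. The hyperelliptic involution is the only one. Since the $p_i$ are distinct, (a) shows that each irreducible factor has one point. By (b), none of these points is periodic.

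The orbit closure of $(Y,p_1,\dots,p_r)$ thus has the same dimension as $\cM_r$. It equals $\cM_r$, because $\cM_r\to\cM$ has connected fibres. Finally, $\nu_r$ is invariant and absolutely continuous with respect to the affine measure, which is ergodic. The two measures therefore coincide.
\end{proof}

Let $B$ be a set of poles such that $|B|+r$ is even and positive. To each point of $\cM_r$ we associate the double cover $E\to Y'$ branched over $B\cup\{p_1,\dots,p_r\}$, with the pulled back quadratic differential. This construction commutes with $\SL(2,\R)$. Denote by $\Lambda(B,r)$ the sum of the non-negative Lyapunov exponents of $g_t$ on the bundle $H^1(E,\R)$, with respect to $\nu_r$. If $|B|+r=2$, then $E$ is a sphere and $\Lambda(B,r)=0$. If $|B|+r=4$, then $E$ is a torus and the exponents are $\pm\Lambda(B,r)$.

\section{Diffusion rate and Lyapunov exponents}\label{sec:diffusion}
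We view the doors as arcs in $Y$. The four endpoints of $I_1$ and $I_2$ consist of a set $B_h$ of poles and of $r_h$ regular points. Define $B_v$ and $r_v$ in the same way from $I_3$ and $I_4$. The goal of this section is the following

\begin{Proposition}\label{prop:diffusion}
If $\Lambda(B_h,r_h)$ and $\Lambda(B_v,r_v)$ are positive, then the table has diffusion rate
$$
\delta=\max\{\Lambda(B_h,r_h),\,\Lambda(B_v,r_v)\}.
$$
\end{Proposition}

\subsection{Displacement as a cohomology class}
Let $E\to Y$ be the double cover branched at the endpoints of $I_1$ and $I_2$, and let $Z\to E$ be its canonical double cover. Then $Z$ is a translation surface, on which we mark the preimages of the singularities of $Y$ and of the branch points.

Folding the table onto $R$ maps a billiard orbit to a billiard orbit in $R$. The latter lifts to a geodesic on $Y$, and then to a linear orbit on $Z$. Let $\gamma_T$ be the initial segment of this linear orbit that corresponds to time $T$. For $f\in H^1(Z,\R)$, let $\langle f,\gamma_T\rangle$ be the integral along $\gamma_T$ of a fixed closed form representing $f$. Another choice of form changes it by a bounded amount.

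\begin{Lemma}\label{lm:class}
There is a non-zero class $f\in H^1(E,\Z)\subset H^1(Z,\Z)$ such that the horizontal displacement at time $T$ has absolute value $2|\langle f,\gamma_T\rangle|+O(1)$.
\end{Lemma}
\begin{proof}
Take one copy $Y_m$ of the annulus $Y\setminus(I_1\cup I_2)$ for each column $[m,m+1]\times\R$ of rooms. Glue $Y_{m-1}$ to $Y_m$ crosswise along the slit $I_1$ if $m$ is even, and along the slit $I_2$ if $m$ is odd. Let $\widetilde E$ be the resulting infinite cylinder.

The particle changes column exactly when its image in $Y$ crosses $I_1$ or $I_2$. Hence the lift of this image to $\widetilde E$ lies in $Y_m$ whenever the particle lies in the $m$-th column. The quotient of $\widetilde E$ by the shift $m\mapsto m+2$ is $E$. We take for $f$ the class of this connected $\Z$-cover.
\end{proof}

\subsection{Deviation of linear orbits}
The following lemma is a form of \cite[Th.~2]{DHL}. We include the argument because we apply it to a given surface. Here $\|f\|_t$ is the Hodge norm of $f$ on $g_tZ$.

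\begin{Lemma}\label{lm:deviation}
Let $Z$ be a translation surface such that $(g_tZ)_{t\geq0}$ equidistributes for an affine measure $\mu$. Let $f\in H^1(Z,\R)$ satisfy $\frac1t\log\|f\|_t\to\lambda>0$. Then for every infinite vertical orbit we have
$$
\limsup_{T\to\infty}\frac{\log|\langle f,\gamma_T\rangle|}{\log T}=\lambda.
$$
\end{Lemma}
\begin{proof}
By equidistribution, there are times $t_0<t_1<\cdots$ at which $g_tZ$ lies in a fixed compact set, with $1\leq t_{n+1}-t_n=o(t_n)$. Let $\xi_n$ be the harmonic representative of $f$ on $g_{t_n}Z$. By compactness there is a constant $K$ such that $g_{t_n}Z$ has diameter at most $K$, and
$$
\Big|\int_c\xi_n\Big|\leq K(1+\ell)\,\|f\|_{t_n}
$$
for every path $c$ of flat length $\ell$ on $g_{t_n}Z$. Write $\xi_{n+1}-\xi_n=dh_n$. Any two points are joined by a path of length at most $K$ on $g_{t_n}Z$, hence of length at most $Ke^{t_{n+1}-t_n}$ on $g_{t_{n+1}}Z$. The oscillation of $h_n$ is therefore at most $e^{(\lambda+o(1))t_n}$. If $e^{t_{n-1}}<T\leq e^{t_n}$, then $\gamma_T$ has bounded length on $g_{t_n}Z$, and
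$$
\Big|\int_{\gamma_T}\xi_0\Big|\leq\Big|\int_{\gamma_T}\xi_n\Big|+\sum_{m<n}\mathrm{osc}(h_m)\leq T^{\lambda+o(1)}.
$$

For the lower bound, choose $Z_0$ in the support of $\mu$ with no vertical saddle connection. Its vertical flow is minimal. The first return map to a short horizontal segment is an interval exchange, and the corresponding return loops $c_1,\dots,c_m$ span $H_1(Z_0,\R)$. By minimality, every sufficiently long vertical segment crosses the middle third of each exchanged interval. This property persists under small deformations of $Z_0$. So there are a neighborhood $U$ of $Z_0$ and a constant $K'$ such that, on every surface in $U$, each regular vertical segment of length $K'$ contains for each $i$ a subsegment that closes up to $c_i$ by a horizontal segment of length at most $K'$.

The ray $g_tZ$ visits $U$ at arbitrarily large times $t$. At such a time, $\max_i|f(c_i)|$ is comparable to $\|f\|_t$. On $Z$, the loop $c_i$ is the difference of two segments $\gamma_{T_1},\gamma_{T_2}$ with $T_1,T_2=O(e^t)$, closed by a segment of length $O(e^{-t})$. Hence $|\langle f,\gamma_{T_j}\rangle|\geq e^{(\lambda+o(1))t}$ for one of them.
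\end{proof}

\subsection{Proof of Proposition~\ref{prop:diffusion}}
\begin{proof}
We use the following theorem of Chaika-Eskin~\cite{CE}. For every translation surface $Z$ and almost every $\theta$, the ray $g_tr_\theta Z$ equidistributes in the orbit closure of $Z$. Moreover, let $V$ be a continuous, $\SL(2,\R)$-invariant and strongly irreducible subbundle of the Hodge bundle over this orbit closure. Then for almost every $\theta$, the cocycle $A_t$ on $V$ along this ray satisfies $\frac1t\log\|A_t\|\to\lambda$, where $\lambda$ is the top exponent of $V$.

By Proposition~\ref{prop:free}, the orbit closure of $Z$ and its affine measure are the images of $\cM_{r_h}$ and $\nu_{r_h}$. Take $V=H^1(E,\R)$, so that $\lambda=\Lambda(B_h,r_h)>0$. An $\SL(2,\R)$-invariant line, even on a finite extension, has exponent zero, since $g_t$ is conjugate to $g_{-t}$. As $V$ is symplectic of rank two and $\lambda>0$, it follows that $V$ is strongly irreducible.

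The logarithm of the Hodge norm is $1$-Lipschitz along the ray~\cite{For}. By the usual argument for products in $\SL(2,\R)$, every non-zero vector of $V$ then has exponent $\lambda$ or $-\lambda$. The class $f$ of Lemma~\ref{lm:class} is integral, so its norm is bounded below at the returns to a compact set. Its exponent is therefore $\lambda$.

For almost every $\theta$ there is no saddle connection in direction $\theta$, so an orbit meets the marked points at most once, and we may discard an initial segment. Lemmas~\ref{lm:class} and~\ref{lm:deviation} now show that the horizontal displacement has growth exponent $\Lambda(B_h,r_h)$. The vertical displacement is treated in the same way.
\end{proof}

\section{Siegel-Veech constants of double covers}\label{sec:SV}
Let $F$ be a bounded measurable function of the data $(\pi(C),a(C))$ of a cylinder. By Veech's formula~\cite{Vee98}, the number
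$$
c(F):=\frac{1}{\pi L^2}\int_{\cM}\sum_{w(C)\leq L}a(C)F(C)\,d\nu
$$
does not depend on $L$, and $c(1)$ is the area Siegel-Veech constant of $\cM$. We set $\langle F\rangle:=c(F)/c(1)$. Define
$$
y(C):=1-2a(C),\qquad \chi_B(C):=(-1)^{|B\cap\pi(C)|},
$$
and
\begin{equation}\label{eq:phi}
\varphi_r(C):=\int_0^1\big(1-2t\,a(C)\big)^r\,dt=\frac{1+y(C)+\dots+y(C)^r}{r+1}.
\end{equation}
We will prove

\begin{Proposition}\label{prop:exponent}
We have
\begin{equation}\label{eq:exponent}
\Lambda(B,r)=\frac r8+\frac{|B|}{4}-\frac5{12}+\frac5{12}\,\langle\chi_B\,\varphi_r\rangle.
\end{equation}
\end{Proposition}
\begin{proof}
Consider an ergodic $\SL(2,\R)$-invariant probability measure on a stratum $\cQ(d_1,\dots,d_n)$ of unit area quadratic differentials. By \cite[Th.~2]{EKZ}, whose regularity hypothesis always holds by \cite{AMY}, the sum of the non-negative exponents on the first cohomology of the underlying surface equals
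\begin{equation}\label{eq:EKZ}
\frac1{24}\sum_{j}\frac{d_j(d_j+4)}{d_j+2}+\frac{\pi^2}{3}\,c_{\area}.
\end{equation}
Applied to $\cM$, where the genus is zero, this gives $\frac{\pi^2}{3}c(1)=\frac59$.

The cover $E$ has $r$ double zeros, two simple zeros and $2(5-|B|)$ poles. For $E$, the first term of \eqref{eq:EKZ} is thus
\begin{equation}\label{eq:kappa}
\frac r8+\frac5{36}-\frac{5-|B|}{4}.
\end{equation}

For a flat surface $S$, let $N(S,L)$ be the mean over $x\in S$ of the number of closed geodesics through $x$ of length at most $L$. Its average over the locus is $c_{\area}\,\pi L^2/\mathrm{Area}(S)$. Call a closed geodesic on $Y'\in\cM$ {\em even} or {\em odd} according to the parity of the number of branch points in the disc of Lemma~\ref{lm:envelope}. An even geodesic lifts to two closed geodesics of the same length, and an odd one lifts to one closed geodesic of twice the length. Writing $N^+$ and $N^-$ for the counts of even and odd geodesics, we get
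$$
N(E,L)=N^+(Y',L)+N^-(Y',L/2).
$$
Let $c^\pm\pi L^2$ be the $\nu_r$-average of $N^\pm(Y',L)$. Since $E$ has area two, its constant is $c_{\area}(E)=2c^++\frac12c^-$.

We compute $c^\pm$ by integrating over $p_1,\dots,p_r$ first. For the geodesic at relative height $t$ in a cylinder $C$, each $p_i$ lies in the disc with probability $t\,a(C)$, independently of the others. The mean of the sign of this geodesic is therefore $\chi_B(C)(1-2t\,a(C))^r$. Integrating over $t$ gives
$$
c^++c^-=c(1),\qquad c^+-c^-=c(\chi_B\varphi_r).
$$
It follows that
$$
\frac{\pi^2}{3}\,c_{\area}(E)=\frac59\Big(\frac54+\frac34\,\langle\chi_B\varphi_r\rangle\Big).
$$
Adding \eqref{eq:kappa}, we obtain \eqref{eq:exponent}.
\end{proof}

Set $M_j:=\langle y^j\rangle$.

\begin{Corollary}\label{cor:interior}
For interior doors, the table has diffusion rate
\begin{equation}\label{eq:moments}
\delta=\frac{11}{60}+\frac{M_3+M_4}{12}.
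\end{equation}
\end{Corollary}
\begin{proof}
Since $\Lambda(\varnothing,2)=0$, formula \eqref{eq:exponent} gives $\langle\varphi_2\rangle=2/5$, that is, $M_1+M_2=1/5$. Hence
$$
\Lambda(\varnothing,4)=\frac1{12}+\frac{1+M_1+M_2+M_3+M_4}{12}=\frac{11}{60}+\frac{M_3+M_4}{12}.
$$
This number is positive because $|y|\leq1$. We conclude by Proposition~\ref{prop:diffusion}.
\end{proof}

\begin{Remark}
Formula \eqref{eq:exponent} also gives the classical value. Write $\chi_i=\chi_{\{P_i\}}$. Taking $|B|=2$ and $r=0$ yields $\langle\chi_i\chi_j\rangle=-1/5$ for $i\neq j$. As $\sum_j\chi_j=1$, we get $\langle\chi_i\rangle=1-4/5=1/5$. If $B$ is the complement of $P_i$, then $\chi_B=\chi_i$, so $\Lambda(B,0)=7/12+1/12=2/3$.
\end{Remark}

\section{Cylinders on closed orbits}\label{sec:cusps}
In this section the orbit of $X$ is closed. Let $\Gamma$ be its Veech group, and let $\Pi$ be the group of permutations of the poles of $Y$ induced by $\Gamma$. The cylinders of $X$ and $Y$ correspond bijectively and have the same relative areas.

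\subsection{Weights of the cusps}
Since $D$ is not a square, every periodic direction of $X$ has two cylinders, with different circumferences. The stabilizer of the direction is generated, up to sign, by a multitwist (see \cite[\textsection 4]{McM05}). Let $n(C)$ be the number of Dehn twists that this generator performs in $C$.

\begin{Lemma}\label{lm:weights}
Let $C$ run over the cylinders in a set of representatives of the cusps of $\Gamma$. Then
$$
\langle F\rangle=\frac{1}{\sum_C n(C)}\sum_C\frac{n(C)}{|\Pi|}\sum_{\varsigma\in\Pi}F\big(\varsigma\pi(C),a(C)\big).
$$
\end{Lemma}
\begin{proof}
The space $\cM$ is a regular cover of $\SL(2,\R)/\Gamma$ with group $\Pi$, which accounts for the average over $\Pi$. Move a cusp to the horizontal direction, and let $\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$, $s>0$, generate its stabilizer. Let $C$ be a horizontal cylinder of $X$ with circumference $w$ and height $h$. By unfolding, the mean number of cylinders in the $\Gamma$-orbit of $C$ with circumference at most $L$ is $sL^2/w^2$, up to a factor that depends only on $\Gamma$ (see \cite{Vee89}). Multiplying by the area $hw$ gives the weight $sh/w=n(C)$.
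\end{proof}

\subsection{The golden room}
\begin{Proposition}\label{prop:golden}
If $u=v=\frac{3-\sqrt5}{2}$ and $B=\{P_2,P_4\}$, then
$$
\langle\chi_B\,\varphi_2\rangle=-\frac{2}{25}+\frac{2\sqrt5}{75}.
$$
\end{Proposition}
\begin{proof}
In this case $X$ is the golden L, and $\Gamma/\{\pm1\}$ is the $(2,5,\infty)$ triangle group \cite{Vee89,McM03}. This group has one cusp and is generated by the horizontal and vertical multitwists. The two horizontal cylinders $C_+,C_-$ have the same modulus, so $n(C_\pm)=1$. Their data are
$$
a(C_\pm)=\frac{5\pm\sqrt5}{10},\qquad \pi(C_+)=\{P_2,P_3\},\qquad \pi(C_-)=\{P_4,P_5\}.
$$

A Dehn twist in a cylinder of $X$ exchanges the two Weierstrass points on its middle circle. Thus $\Pi$ is generated by $(P_2P_3)(P_4P_5)$ and $(P_3P_4)(P_1P_2)$. It is the dihedral group of the pentagon with consecutive vertices $P_2,P_3,P_4,P_1,P_5$. In this pentagon $\pi(C_+)$ is a side, while $\pi(C_-)$ and $B$ are diagonals.

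Four of the five sides meet $B$ in exactly one point, and so do two of the five diagonals. The average of $\chi_B$ over $\Pi$ is therefore $-3/5$ for $C_+$ and $1/5$ for $C_-$. Using $a(C_\pm)^2=a(C_\pm)-1/5$, we find
$$
\varphi_2(C_\pm)=1-2a(C_\pm)+\frac43a(C_\pm)^2=\frac25\mp\frac{\sqrt5}{15}.
$$
By Lemma~\ref{lm:weights},
$$
\langle\chi_B\,\varphi_2\rangle=\frac12\left(-\frac35\Big(\frac25-\frac{\sqrt5}{15}\Big)+\frac15\Big(\frac25+\frac{\sqrt5}{15}\Big)\right)=-\frac{2}{25}+\frac{2\sqrt5}{75}.\qedhere
$$
\end{proof}

\subsection{Prototypes}
By McMullen~\cite[\textsection\textsection 3--5]{McM05}, the cusps of $W_D$ correspond bijectively to the set $\cP_D$ of quadruples of integers $(a,b,c,e)$ satisfying
$$
D=e^2+4bc,\quad b,c>0,\quad c+e<b,\quad 0\leq a<\gcd(b,c),\quad \gcd(a,b,c,e)=1.
$$
Put $\lambda=\frac{e+\sqrt D}{2}$. The corresponding surface has a cylinder $C_1$ of circumference and height $\lambda$, and a cylinder $C_2$ of circumference $b$, height $c$ and twist $a$. Its area is $\lambda^2+bc=\lambda\sqrt D$. Hence
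\begin{equation}\label{eq:proto}
y(C_1)=-\frac{e}{\sqrt D},\quad y(C_2)=\frac{e}{\sqrt D},\quad n(C_1)=\frac{b}{\gcd(b,c)},\quad n(C_2)=\frac{c}{\gcd(b,c)}.
\end{equation}
If $D\equiv1\;[8]$ has conductor $\mathsf f$, then the spin of this surface is
\begin{equation}\label{eq:spin}
\eps\equiv\frac{e-\mathsf f}{2}+(c+1)(a+b+ab)\mod 2.
\end{equation}
When $a=0$, the surface is the image under a diagonal matrix of the unfolding of the room with
\begin{equation}\label{eq:room}
u=1-\frac{\lambda}{b},\qquad v=\frac{\lambda}{\lambda+c}.
\end{equation}

Let $\cR_D$ be the set of quadruples of integers $(a,b,c,e)$ satisfying
$$
D=e^2+4bc,\quad b,c>0,\quad 0\leq a<b,\quad\gcd(a,b,c,e)=1.
$$
Define
$$
A_j(D):=\sum_{\cR_D}e^j,\qquad B_j(D):=\sum_{\cR_D,\ b+c\text{ odd}}(-1)^{c+1}\psi(e)\,e^j.
$$
The second formula is used when $D\equiv1\;[8]$, and we set $B_j(D):=0$ otherwise. If $D$ is fundamental, the condition on the gcd is automatic, and $A_j(D)$ is the sum in Theorem~\ref{th:interior}. The symmetry $e\mapsto-e$ shows that $A_j(D)=0$ for odd $j$, and that $B_j(D)=0$ for even $j$.

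\begin{Proposition}\label{prop:moments}
Suppose that $X$ generates a component of $W_D$. If $D\equiv1\;[8]$, let $\eps$ be its spin and put $\varkappa=(-1)^\eps\psi(\mathsf f)$. Otherwise put $\varkappa=0$. Then
$$
M_j=(-1)^j\,\frac{A_j(D)+\varkappa B_j(D)}{A_0(D)\,D^{j/2}}.
$$
\end{Proposition}
\begin{proof}
We first sum $n(C)y(C)^j$ over all the cusps of $W_D$. The condition on the gcd depends only on $a$ modulo $\gcd(b,c)$. By \eqref{eq:proto}, the cylinders $C_1$ therefore contribute the sum of $(-e/\sqrt D)^j$ over the elements of $\cR_D$ with $c+e<b$. After the substitution $(b,c,e)\mapsto(c,b,-e)$, the cylinders $C_2$ contribute the same sum over the elements with $c+e>b$. The equality $c+e=b$ is impossible, since it gives $D=(b+c)^2$. The total is thus $(-1)^jA_j(D)D^{-j/2}$. By Lemma~\ref{lm:weights}, this proves the proposition when $W_D$ is connected.

Now let $D\equiv1\;[8]$, so that $e$ is odd and $bc$ is even. We compute the same sum with each cusp weighted by its sign $(-1)^{\rm spin}$, using \eqref{eq:spin}.
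\begin{itemize}
\item[$\bullet$] If $b$ and $c$ are both even, the sign is $\psi(\mathsf f)\psi(e)(-1)^a$. Adding the odd part of $\gcd(b,c)$ to $a$ preserves the condition on the gcd and reverses the sign. These cusps cancel.
\item[$\bullet$] If $b+c$ is odd, the sign is $\psi(\mathsf f)\psi(e)(-1)^{c+1}$. It does not depend on $a$, and it is unchanged by $(b,c,e)\mapsto(c,b,-e)$.
\end{itemize}
The previous computation then gives the signed total $(-1)^j\psi(\mathsf f)B_j(D)D^{-j/2}$. The sum over the component of spin $\eps$ is therefore $\frac12(-1)^j(A_j(D)+\varkappa B_j(D))D^{-j/2}$. Since $B_0(D)=0$, the proposition follows from Lemma~\ref{lm:weights}.
\end{proof}

Combining Proposition~\ref{prop:moments} with \eqref{eq:moments}, we get for interior doors
\begin{equation}\label{eq:delta:D}
\delta=\frac{11}{60}+\frac{A_4(D)}{12\,A_0(D)\,D^2}-\frac{\varkappa\,B_3(D)}{12\,A_0(D)\,D^{3/2}}.
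\end{equation}
The last term is given by the following result, which is proved in Appendix~\ref{sec:appendix}.

\begin{Proposition}\label{prop:cusp:form}
For every non-square $D\equiv1\;[8]$, we have
$$
\sum_{k\geq1,\ k^2\mid D}\psi(k)\,k^3\,B_3(D/k^2)=-\frac{\alpha(D)}{30}.
$$
\end{Proposition}

\section{Proofs of the main results}\label{sec:proofs}
\subsection{Proof of Theorem~\ref{th:golden}}
\begin{proof}
For these doors we have $B_h=B_v=\{P_2,P_4\}$ and $r_h=r_v=2$. By Propositions~\ref{prop:exponent} and~\ref{prop:golden},
$$
\Lambda(\{P_2,P_4\},2)=\frac13+\frac5{12}\Big(-\frac{2}{25}+\frac{2\sqrt5}{75}\Big)=\frac{27+\sqrt5}{90}.
$$
We conclude by Proposition~\ref{prop:diffusion}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:interior}}
\begin{proof}
Assume first that the orbit of $X$ is not closed. Then $\nu$ is induced by the Masur-Veech measure of $\cH(2)$. By a theorem of Vorobets~\cite{Vor}, the Siegel-Veech constant of $\cH(2)$ for cylinders of relative area greater than $x$ is $(1-x)^2$ times the constant for all cylinders. After weighting by the area, $a(C)$ has density $6a(1-a)$ on $[0,1]$, so $y(C)$ has density $\frac34(1-y^2)$ on $[-1,1]$. Hence $M_3=0$ and $M_4=3/35$, and \eqref{eq:moments} gives $\delta=4/21$.

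Assume now that $X$ generates a component of $W_D$, with $D$ fundamental. If $D\equiv1\;[8]$, then $\varkappa=(-1)^\eps$, and $B_3(D)=-\alpha(D)/30$ by Proposition~\ref{prop:cusp:form}. Otherwise both $B_3(D)$ and $\alpha(D)$ vanish. In either case the formula follows from \eqref{eq:delta:D}.
\end{proof}

The example given after Theorem~\ref{th:interior} is the room \eqref{eq:room} of the prototype $(0,4,1,-1)$, for which $D=17$ and $\eps=1$.

\subsection{Proof of Theorem~\ref{th:fields}}
\begin{proof}
The series $\sum\alpha(n)q^n$ is a non-zero cusp form of weight $11/2$ and level $64$. By a theorem of Vign\'eras~\cite{Vig}, a non-zero modular form of half-integral weight whose coefficients are supported on finitely many square classes has weight $1/2$ or $3/2$. Hence there are infinitely many square-free $D_0>1$ such that $\alpha(D_0m^2)\neq0$ for some $m$.

Fix such a $D_0$. By Proposition~\ref{prop:cusp:form}, there is a discriminant $D\equiv1\;[8]$ of the form $D_0k^2$ with $B_3(D)\neq0$. Since $D\geq17$, the quadruple $(0,\frac{D-1}{4},1,-1)$ belongs to $\cP_D$. Take its room \eqref{eq:room}, with any interior doors. By \eqref{eq:delta:D}, the diffusion rate of this table lies in $\Q(\sqrt{D_0})\setminus\Q$.
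\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:cusp:form}}\label{sec:appendix}
The sum below, with $e$ in place of $e^3$, was shown to vanish by Nguyen~\cite[App.~C]{Ngu}. We borrow from his proof the reduction to primitive quadruples, and the use of the product of $E_2$ with a theta series of weight $3/2$.

\begin{proof}
Let $S(D)$ be the sum that defines $B_3(D)$, taken without the condition $\gcd(a,b,c,e)=1$. Dividing each quadruple by its gcd $k$, which is odd, we get
$$
S(D)=\sum_{k^2\mid D}\psi(k)\,k^3\,B_3(D/k^2).
$$
For a fixed odd $e$, write $(D-e^2)/4=2^lm$ with $m$ odd and $l\geq1$. There are $b$ choices for $a$, and
$$
\sum_{bc=2^lm,\ b+c\text{ odd}}(-1)^{c+1}\,b=(2^l-1)\,\sigma_1(m)=\sigma_1\Big(\frac{D-e^2}{8}\Big).
$$
Therefore
$$
S(D)=2\sum_{0<e<\sqrt D,\ e\text{ odd}}\psi(e)\,e^3\,\sigma_1\Big(\frac{D-e^2}{8}\Big).
$$

By Jacobi's identity, $\vartheta:=\eta^3=\sum_{e>0}\psi(e)\,e\,q^{e^2/8}$. Let $\partial=q\,\frac{d}{dq}$ and $E_2=1-24\sum_{n\geq1}\sigma_1(n)q^n$. We have $\partial\vartheta=\frac18E_2\vartheta$ and $\partial E_2=\frac1{12}(E_2^2-E_4)$. It follows that $\partial^2\vartheta=\frac1{192}(5E_2^2-2E_4)\vartheta$, and hence
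$$
E_2\,\partial\vartheta=\frac{24}{5}\,\partial^2\vartheta+\frac1{20}\,E_4\,\vartheta.
$$
We compare the coefficients of $q^{D/8}$. Since $D$ is not a square, the left-hand side gives $-\frac32S(D)$, and $\partial^2\vartheta$ does not contribute. Thus $-\frac32S(D)=\frac1{20}\alpha(D)$, which is the desired identity.
\end{proof}

\end{document}
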